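\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{Renormalization group expansions for all effective couplings \\
of the three-dimensional $O(n)$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-loop RG expansions of the couplings $g_{2k}$ of the 3D $n$-vector model are found exactly for every $k$ and $n$. The three-loop coefficients reduce to rational combinations of $1$, $\ln(4/3)$, one dilogarithmic constant and the equal-mass tetrahedron integral. For general $n$ they were previously known only numerically and only for $k\le5$. The $n^L$ and $n^{L-1}$ terms of the $L$-loop coefficient are obtained for all $L$ and $k$, and their series is proved to converge absolutely at the fixed point. The large-$k$ behaviour of every loop order is also determined.
\end{abstract}

The small-field expansion of the critical equation of state is governed by the renormalized couplings $g_{2k}$, or by the ratios $R_{2k}=g_{2k}/g_4^{k-1}$, which become universal as $T\to T_c$. For the 3D Ising model the whole effective potential is known through five loops \cite{GZ}, and analytically through three \cite{R}. For $n\ne1$ the longitudinal and transverse masses differ, and the couplings have been calculated one at a time. Sokolov, Orlov, Ul'kov and Kashtanov \cite{SOUK} found $g_6$ to four loops and $g_8$ to three. Kudlis and Sokolov \cite{KS} added the fourth loop of $g_8$ and three loops of $g_{10}$. To our knowledge these remain the longest fixed-dimension series for general $n$. Beyond two loops their coefficients are numerical. Related work includes the analytic three-loop free energy of the ordered phase \cite{SLD}, the $\epsilon$-expansion \cite{PV3} and functional RG estimates \cite{DP}.

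In this paper all $k$ are treated at once. We obtain the exact three-loop expansion of every $R_{2k}$ for arbitrary $n$, Eq.~(\ref{r123}). We then derive two results valid at every loop order: the terms with the two highest powers of $n$, Eq.~(\ref{all}), and the large-$k$ asymptotics, Eq.~(\ref{largek}).

The model is defined by
\begin{equation}
H=\int d^3x\Bigl[\tfrac12\bigl(m_0^2\varphi_i^2+(\nabla\varphi_i)^2\bigr)+\lambda(\varphi_i^2)^2\Bigr],
\qquad i=1,\dots,n .
\end{equation}
The renormalized mass $m$ and the couplings are fixed by $\Gamma_2(p)=Z^{-1}(m^2+p^2+O(p^4))$ and by the expansion of the free energy in the magnetization $M$,
\begin{equation}
F(M)=F(0)+\sum_{k\ge1}g_{2k}\,m^{3-k}(M^2/Z)^k,\qquad g_2=\tfrac12 .
\end{equation}
Put $u=8\lambda$, $h=u/4\pi$, $y=uM^2/2$ and $U=uF=\sum U_ky^k$. The definitions give
\begin{equation}
R_{2k}=2^{2k-3}\,\frac{U_kU_1^{k-2}}{(2U_2)^{k-1}},\qquad
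w\equiv\frac{2g_4}{\pi}=2hU_2Z^{3/2}U_1^{-1/2}.
\label{def}
\end{equation}
We seek the coefficients $r_{Lk}(n)$ of the RG series
\begin{equation}
R_{2k}=2^{2k-3}\sum_{L\ge1}r_{Lk}\,w^L,\qquad k\ge3 .
\end{equation}

We start from the one-particle irreducible vacuum graphs in the background $M$. Write $m_0^2$ as $1$ plus counterterms that cancel the one-loop tadpole and the two-loop sunset self-energy at $p=M=0$. No other subtraction is needed, apart from a constant in $F$. There are $\nu=n-1$ transverse fields of mass $a$ and one longitudinal field of mass $b$, with
\[
a^2=1+y,\qquad b^2=1+3y .
\]
The vertices are $u(\delta_{ij}\delta_{kl}+2\text{ perm.})$ and $uM(\delta_{i1}\delta_{jk}+2\text{ perm.})$.

Let $\alpha=a-1$ and $\beta=b-1$, and remove a factor $1/4\pi$ per loop from every integral. The subtracted tadpoles are then $-\alpha$ and $-\beta$. The graphs in which two vertices are joined by three or four lines of total mass $\Sigma$ follow from the propagator $e^{-\mu r}/4\pi r$. After subtraction they equal $-\ln(\Sigma/3)$ and $e(\Sigma)=\Sigma[\ln(\Sigma/3)-1]$ respectively. Up to a constant, $U=y+y^2/2+\sum_{L\ge1}h^LV_L(y)$, where
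\begin{align}
V_1&=-\tfrac13(b^3+\nu a^3)+\tfrac12(n+2)y,\label{V1}\\
V_2&=\tfrac18\bigl[3\beta^2+2\nu\alpha\beta+\nu(\nu+2)\alpha^2\bigr]
+\frac y2\Bigl[3\ln b+\nu\ln\frac{b+2a}3\Bigr].\label{V2}
\end{align}

Six topologies occur at three loops. Two arise because tadpoles shift $b^2$ and $a^2$ by $-h\delta_b/2$ and $-h\delta_a/2$, where $\delta_b=3\beta+\nu\alpha$ and $\delta_a=\beta+(\nu+2)\alpha$. These shifts enter the one-loop graph at second order and the sunset at first order. The third topology is the four-line graph, with weight $-1/48$. Thus
\begin{align}
V_3={}&-\frac1{32}\Bigl(\frac{\delta_b^2}{b}+\frac{\nu\delta_a^2}{a}\Bigr)
-\frac y4\Bigl[\frac{3\delta_b}{2b^2}+\frac{\nu}{b+2a}\Bigl(\frac{\delta_b}{2b}+\frac{\delta_a}{a}\Bigr)\Bigr]\nonumber\\
&-\tfrac1{16}\bigl[3e(4b)+2\nu e(2a+2b)+\nu(\nu+2)e(4a)\bigr]+b\,f(t),
\label{V3}
\end{align}
with $t=2y/b^2$. The last term contains the other three topologies, rescaled to masses $1$ and $s=a/b=\sqrt{1-t}$. They are the rings of two bubbles with one or two propagators, of weights $1/8$ and $-1/16$, and the tetrahedron, of weight $-1/24$. Contracting the indices gives
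\begin{align}
f={}&\frac t8\bigl[27C_0+\nu(\nu+2)C_1+6\nu C_2+4\nu C_3\bigr]\nonumber\\
&-\frac{t^2}{16}\bigl[81D_0+\nu^2D_1+18\nu D_2+4\nu D_3\bigr]
-\frac{t^2}8\bigl[27\tau+4\nu A_3+\nu A_4\bigr].
\label{f}
\end{align}
Here $\tau$ is the tetrahedron with unit masses. In $A_3$ the lines of one triangle have mass $s$, and in $A_4$ those of one quadrangle do. The ring integrals are
\[
C(\mu_1,\mu_2;\mu)=\frac2\pi\int_0^\infty\frac{\arctan(p/\mu_1)\arctan(p/\mu_2)}{p^2+\mu^2}\,dp,
\qquad D=-\frac{\partial C}{\partial\mu^2}.
\]
Their subscripts $0,1,2,3$ stand for the arguments $(2,2;1)$, $(2s,2s;1)$, $(2s,2;1)$ and $(1+s,1+s;s)$.

We now show that the Taylor coefficients of $f$ involve only three constants:
\begin{gather}
\ell=\ln\tfrac43=0.2876820725,\qquad
c=C_0=\frac{\pi^2}{12}+\mathrm{Li}_2(-\tfrac13)=0.5134339069,\nonumber\\
\tau=2^{-1/2}\bigl[\mathrm{Cl}_2(4\arcsin\tfrac13)-\mathrm{Cl}_2(2\arcsin\tfrac13)\bigr]=0.0217375763 .
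\end{gather}
The value of $C_0$ is contained in \cite{R}, and the closed form of $\tau$ is Broadhurst's \cite{B}.

Differentiation under the integral sign gives
\[
-\frac{\partial C}{\partial\mu_1}=\Phi(\mu_1,\mu_2;\mu)
=\frac1{\mu_1^2-\mu^2}\ln\frac{\mu_1+\mu_2}{\mu+\mu_2}.
\]
For the arguments numbered $1,2,3$, the functions $\Psi=\Phi/s$ are
\begin{equation}
\Psi_1=\frac{\ln\frac{4s}{1+2s}}{s(4s^2-1)},\qquad
\Psi_2=\frac{\ln\frac{2+2s}{3}}{s(4s^2-1)},\qquad
\Psi_3=\frac{\ln\frac{2+2s}{1+2s}}{s(1+2s)} .
\end{equation}
With a dot denoting $d/dt$, it follows that
\begin{equation}
\dot C_1=2\Psi_1,\qquad \dot C_2=\Psi_2,\qquad \frac{d(sC_3)}{dt}=-\Psi_3,\qquad C_i|_{t=0}=c .
\label{C}
\end{equation}
Since $C$ is homogeneous of degree $-1$, we have $2\mu^2D=(1+\mu_1\partial_{\mu_1}+\mu_2\partial_{\mu_2})C$. Hence
\begin{align}
D_0&=\frac c2-\frac{2\ell}3, & D_2&=\frac{C_2}2-s^2\Psi_2-\frac{s(1+2s)}3\Psi_3,\nonumber\\
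D_1&=\frac{C_1}2-2s^2\Psi_1, & D_3&=\frac{C_3}{2s^2}-\frac{1+s}{s}\Psi_3 .
\label{D}
\end{align}

For a tetrahedron $A$ we use the integration-by-parts identity of Rajantie \cite{R}. Let lines $1,2,3$ form a triangle, and let $ij$ be the third line at the vertex where $i$ and $j$ meet. Then
\begin{equation}
2m_i^2A^{(i)}+\sum_{j\ne i}(m_i^2+m_j^2-m_{ij}^2)A^{(j)}=A+\sum_{j\ne i}\bigl(J_j^{\,i}-J_j^{\,ij}\bigr).
\label{ibp}
\end{equation}
Here $A^{(j)}$ has line $j$ squared, and $J_j^{\,l}$ has in addition line $l$ contracted. The latter is a ring integral equal to $\Phi/2m_j$, where the first argument of $\Phi$ is the total mass of the bubble containing $j$.

Apply (\ref{ibp}) to the transverse triangle of $A_3$, and to a triangle of $A_4$ with $i$ longitudinal. Labelling transverse and longitudinal lines by $T$ and $L$, we get
\[
(6s^2-2)A_3^{(T)}=A_3+\Psi_2-\Psi_3,\qquad
2A_4^{(L)}+2A_4^{(T)}=A_4+\Psi_1-\Psi_3 .
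\]
Homogeneity gives $2A_4^{(L)}+4s^2A_4^{(T)}=\frac32A_4$. Since $\dot A_3=3A_3^{(T)}$ and $\dot A_4=4A_4^{(T)}$, the equations close:
\begin{equation}
(2-3t)\dot A_3=\tfrac32(A_3+\Psi_2-\Psi_3),\qquad
(1-2t)\dot A_4=A_4-2(\Psi_1-\Psi_3).
\end{equation}
For the coefficients of $t^j$ they read
\begin{align}
A_{3,j+1}&=\frac{3}{4(j+1)}\bigl[(2j+1)A_{3,j}+\Psi_{2,j}-\Psi_{3,j}\bigr],\nonumber\\
A_{4,j+1}&=\frac1{j+1}\bigl[(2j+1)A_{4,j}-2\Psi_{1,j}+2\Psi_{3,j}\bigr],
\qquad A_{3,0}=A_{4,0}=\tau .
\label{rec}
\end{align}

Each $\Psi_{i,j}$ is a rational combination of $1$ and $\ell$. By (\ref{C}), (\ref{D}) and (\ref{rec}), every Taylor coefficient $f_j$ of $f$ is therefore a linear combination of $1,\ell,c,\tau$ whose coefficients are rational polynomials in $n$. The first six are listed in Table 1. Writing $[y^k]$ for the coefficient of $y^k$, we have
\begin{equation}
[y^k]\,bf=\sum_{j=1}^k2^j3^{k-j}\binom{1/2-j}{k-j}f_j .
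\end{equation}
The other terms of (\ref{V1})--(\ref{V3}) are elementary, so all the numbers $V_{Lk}=[y^k]V_L$ with $L\le3$ are now determined.

It remains to eliminate $h$. From (\ref{V1}), (\ref{V2}) and the slope of the sunset at $p=0$,
\begin{gather*}
U_1=1+O(h^3),\qquad Z^{-1}=1+\frac{n+2}{108}h^2+O(h^3),\\
2U_2=1-\frac{n+8}4h+\frac{3n^2+58n+236}{48}h^2+O(h^3).
\end{gather*}
Then (\ref{def}) gives $h=w(1+q_1w+q_2w^2+\dots)$, with $q_1=(n+8)/4$ and $q_2=(9n^2+116n+448)/144$. For every $k\ge3$ and every $n$ we arrive at
\begin{align}
r_{1k}&=V_{1k}=-\frac13\binom{3/2}{k}(3^k+n-1),\qquad r_{2k}=V_{2k}+kq_1V_{1k},\nonumber\\
r_{3k}&=V_{3k}+(k+1)q_1V_{2k}
+\Bigl[kq_2+\frac{k(k-1)}2q_1^2-\frac{(k-1)(n+2)}{72}\Bigr]V_{1k}.
\label{r123}
\end{align}
No integral beyond $\ell$, $c$ and $\tau$ is needed, however many legs the vertex has.

The exact coefficients $r_{3k}$ for $k\le6$ are collected in Table 2. For $k=3,4,5$ they reproduce the three-loop polynomials of \cite{SOUK,KS} to within $10^{-7}$, and the one- and two-loop terms agree identically. The first new series is
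\begin{multline}
g_{12}=-\frac{1701}{\pi}g_4^6\Bigl[\frac{n+728}{729}
-\frac{8505n^2+3169310n+122419408}{4133430\,\pi}\,g_4\\
+(0.00010424n^3+0.03021704n^2+2.506417n+48.10545)\,g_4^2+\dots\Bigr].
\end{multline}

Let us turn to higher orders. Take $n\to\infty$ with $G=nw/4=ng_4/2\pi$ fixed. The terms $n^Lw^L$ and $n^{L-1}w^L$ of the RG series then form the first two orders in $1/n$. At the fixed point these orders are known \cite{BW,PV1}. Here we need their full dependence on $G$, as was found for the $\beta$-function in \cite{CPRV}.

Put $x=nh/4$ and introduce
\[
\langle\,\cdot\,\rangle=\frac1\pi\int_0^\infty(\,\cdot\,)\,p^2dp,\quad
B_\sigma=\frac2p\arctan\frac p{2\sqrt\sigma},\quad
X=\frac1{p^2+1},\quad Y=\frac1{p^2+4}.
\]
The standard auxiliary-field expression for the potential through this order \cite{Root} is
\begin{equation}
U=U^{(0)}+h\Bigl\langle\ln\Bigl(1+xB_\sigma+\frac{2y}{p^2+\sigma}\Bigr)\Bigr\rangle,
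\qquad \frac{dU^{(0)}}{dy}=\sigma .
\label{root}
\end{equation}
The squared mass $\sigma=1+\xi$ solves the gap equation $y=\xi+2x(\sqrt\sigma-1)$. A shift of $m_0^2$ by $O(h)$ adds to $U$ a multiple of $\sigma$ and a constant. We may thus drop the $\xi^0$ and $\xi^1$ terms of the integral, which contain all its divergences.

Divide $U$ and $y$ by $1+x$, which leaves $R_{2k}$ unchanged. Let $G_0=x/(1+x)$; in correction terms we can replace $G_0$ by $G$ and $h/(1+x)$ by $w$. The variable $z=y/(1+x)$ is related to $\xi$ by
\begin{equation}
z=\xi-G_0\bigl(\sqrt{1+\xi}-1\bigr)^2 .
\label{z}
\end{equation}
Solving this quadratic equation for $\sqrt{1+\xi}$, we find that the coefficient of $z^k$ in the leading potential is $u_k(G_0)$, where
\[
u_k(G)=-\frac43\binom{3/2}{k}G(1-G)^{k-3},\qquad k\ge3 .
\]
The correction in (\ref{root}) becomes $w\sum_{j\ge2}\Lambda_j\xi^j$, with
\begin{equation}
\Lambda_j=\bigl\langle[\xi^j]\ln N\bigr\rangle,\qquad
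N=1-G+GB_\sigma+\frac{2z}{p^2+\sigma}=\sum_{j\ge0}N_j\xi^j .
\end{equation}
Each $N_j$ is linear in $G$. In particular $N_0=1-G\omega$, where $\omega=1-B_1$ lies in $[0,1)$, and $N_1=2(X-GY)$. The self-energy with one bubble chain gives
\[
Z^{-1}=1+w\kappa,\qquad \kappa=\tfrac23\bigl\langle(X^2-4X^3)/N_0\bigr\rangle .
\]

By (\ref{def}), $G=G_0(1+2w\Lambda_2-\frac32w\kappa)$. When $R_{2k}$ is expressed through $G$, the integral $\Lambda_2$ is multiplied by $[z^k]\xi^2-2(k-1)u_k-2Gu_k'$. This vanishes, because (\ref{z}) implies $\xi\,\partial_z\xi=z\,\partial_z\xi+G\,\partial_G\xi$. We are left with
\begin{equation}
\frac{R_{2k}}{2^{2k-3}}=u_k(G)+w\Bigl\{\tfrac32Gu_k'(G)\,\kappa+\sum_{j=3}^k\Lambda_j\,[z^k]\xi^j\Bigr\}+O(w^2).
\label{all}
\end{equation}
Expansion in $G$ yields the $n^L$ and $n^{L-1}$ terms of $r_{Lk}$ for all $L$ and $k$.

The series for the expression in braces converges absolutely for $|G|\le1$. This disc includes the large-$n$ fixed point $G=1$, where RG functions can be singular \cite{PV2}. To prove it, let $\|\cdot\|$ be the sum of the moduli of the Taylor coefficients in $G$. This norm is submultiplicative, and
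\[
\|1/N_0\|=1/B_1=O(p),\qquad \|(1-G)/N_0\|=2 .
\]
Only large $p$ needs attention. Since $N_1=2(X-Y)+2(1-G)Y$, we have $\|N_1/N_0\|=O(p^{-2})$. Expanding $N$ in $1/p$ gives $N_2=O(p^{-4})$ and
\[
N_j=\tfrac43G\binom{3/2}{j}p^{-4}+O(p^{-6}),\qquad j\ge3 .
\]
Products of two or more ratios $N_i/N_0$ with $i\ge1$ thus have norm $O(p^{-4})$, which is integrable with weight $p^2$. Up to terms of finite norm, therefore, $\Lambda_j=\frac43G\binom{3/2}{j}\Omega$ and $\kappa=\frac23\Omega$, where $\Omega=\langle X^2/N_0\rangle$. The coefficient of $\Omega$ in the braces is the polynomial
\[
G\Bigl\{u_k'+\tfrac43[z^k]\bigl(\sigma^{3/2}-1-\tfrac32\xi-\tfrac38\xi^2\bigr)\Bigr\}.
\]
At $G=1$ we have $\sqrt\sigma=1+z/2$. The second term is then $-\frac1{12}$ for $k=3$, $-\frac1{32}$ for $k=4$ and zero for $k\ge5$, so it cancels $u_k'(1)$. The polynomial is thus divisible by $1-G$. Since $\|(1-G)\Omega\|\le2\langle X^2\rangle$, the proof is complete.

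For the sextic coupling, (\ref{all}) reads
\[
R_6=\tfrac23G+w(8\Lambda_3+G\kappa)+O(w^2)=\tfrac23G+w\sum_{m\ge0}I_mG^m+O(w^2).
\]
Here $\Lambda_3=\langle N_3/N_0-N_1N_2/N_0^2+N_1^3/3N_0^3\rangle$, with
\begin{align*}
N_2&=-2X^2+G\bigl[4Y^2-\tfrac12(X-Y)\bigr],\\
N_3&=2X^3+G\bigl[\tfrac14(X-Y)+\tfrac12X^2-\tfrac43Y^2-\tfrac{32}3Y^3\bigr].
\end{align*}
Using $3XY=X-Y$, we find $I_m=\sum_{i=0}^{\min(m,3)}\langle\omega^{m-i}P_i\rangle$, where
\begin{align*}
P_0={}&\tfrac{16}3(2m^2+12m+13)X^3,\\
P_1={}&\tfrac29(16m^2-12m+9)(X-Y)-\tfrac23(16m^2+20m-7)X^2\\
&-\tfrac83X^3+\tfrac{32}3(2m-1)Y^2-\tfrac{256}3Y^3,\\
P_2={}&(m-1)\bigl[\tfrac89(4m-3)(X-Y-3Y^2)+64Y^3\bigr],\\
P_3={}&-\tfrac{32}3(m-1)(m-2)Y^3 .
\end{align*}

The moments follow from $S_j(\mu)=\langle B_1^j/(p^2+\mu^2)\rangle$ and its derivatives at $\mu=1,2$. Up to constants that cancel, $S_0=-\mu/2$ and $S_1=-\ln(2+\mu)$. For the others put $p=2\tan\theta$ and $\rho=(\mu-2)/(\mu+2)$, so that
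\begin{align*}
\frac{\mu\,dp}{p^2+\mu^2}&=\Bigl[1+2\sum_{l\ge1}(-\rho)^l\cos2l\theta\Bigr]d\theta,\\
\frac{\mu^2dp}{p(p^2+\mu^2)}&=\Bigl[\cot\theta-2\sum_{l\ge1}(-\rho)^l\sin2l\theta\Bigr]d\theta .
\end{align*}
Termwise integration, after partial fractions in the case of $S_4$, gives
\begin{align*}
S_2&=\mu^{-1}\bigl[\pi^2/6+2\,\mathrm{Li}_2(\rho)\bigr],\\
S_3&=\mu^{-2}\bigl[\pi^2\ln(1+\mu/2)-\tfrac92\zeta(3)-6\,\mathrm{Li}_3(\rho)\bigr],\\
S_4&=\mu^{-2}\bigl[4\pi^2\ln2-18\zeta(3)\bigr]
-\mu^{-3}\bigl[\pi^4/10+4\pi^2\mathrm{Li}_2(\rho)-24\,\mathrm{Li}_4(\rho)\bigr].
\end{align*}
The resulting moments are in Table 3. They yield
\[
I_0=\tfrac{13}3,\quad I_1=-\tfrac{17}9,\quad I_2=0.177504,\quad I_3=0.010627,\quad I_4=0.001679 .
\]
The four- and five-loop terms of $g_6$ therefore begin with
\begin{equation}
g_6=\frac9\pi g_4^3\Bigl[\dots+\bigl(9.52\cdot10^{-6}n^3+O(n^2)\bigr)g_4^3
+\bigl(2.39\cdot10^{-7}n^4+O(n^3)\bigr)g_4^4+\dots\Bigr].
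\end{equation}
The five-loop term is new. For sufficiently large $n$ the three-, four- and five-loop terms are all positive. The alternation of signs that underlies the error estimate of \cite{SOUK} at $n=1$ thus does not persist for all $n$.

Equation (\ref{all}) admits several checks. The value of $I_2$ agrees with Table 2. For the four-loop $n^3$ coefficient of $g_8$, in the normalization of \cite{KS}, we get $1.3079\cdot10^{-4}$ against the published $1.3078\cdot10^{-4}$. For $g_6$ the published value is $9.49\cdot10^{-6}$ \cite{SOUK}. The difference of $3\cdot10^{-8}$ is well below the $7\cdot10^{-7}$ by which the four-loop coefficients of \cite{SOUK} and \cite{GZ} differ at $n=1$. Finally, insert $G^*=1-3.546/n$ \cite{CPRV} and write $R_6^*=\frac23(1+d/n+\dots)$. The plain sums through three, four and five loops give $d=12.186$, $12.249$ and $12.260$, while the known value is $12.2556$ \cite{PV1}.

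Why do the series deteriorate as $k$ grows, as observed in \cite{SOUK,KS}? Guida and Zinn-Justin \cite{GZ} noted for $n=1$ that large $k$ is controlled by the singularity at $b=0$. This is the mean-field Yang--Lee edge, near which the cubic vertex dominates \cite{AMS}. We make this quantitative for all $n$ and $L$.

Fix $n$ and $L\ge3$. Let $K_L>0$ be the sum of the $L$-loop irreducible vacuum integrals of one-component $\varphi^3$ theory with unit mass, each divided by its symmetry factor. For instance, $K_3=c/32+(\tau-\ell)/24$. The purely longitudinal cubic graphs contribute exactly $-K_L(18y)^{L-1}b^{6-3L}$ to $V_L$.

All other graphs are less singular as $b\to0$. The function $V_L$ is analytic off the cut $y\le-1/3$. In a sector $|\arg b^2|\le\pi-\varepsilon$ we have $|p^2+b^2|\ge(p^2+|b|^2)\sin(\varepsilon/2)$. Subtracted tadpoles are bounded there and subtracted sunsets grow at most logarithmically, so Euclidean power counting \cite{W} applies uniformly.

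Choose a set of longitudinal lines with momenta of order $|b|$, and shrink each connected component of the rest of the graph to a vertex $v$. Let it have $d_v$ legs and $l_v$ internal loops; irreducibility gives $d_v\ge2$. The reduced graph has $\sum d_v/2$ lines, and $L-1=\sum(d_v/2-1+l_v)$. Up to logarithms this region contributes $|b|$ to the power
\[
3+\sum_v(d_v/2-3)=6-3L+\sum_v(2d_v-6+3l_v).
\]
A term of the last sum is zero for a single cubic vertex and at least $1$ otherwise. The region without soft lines contributes $O(1)$. Hence the remaining graphs are $O(|b|^{7-3L})$, up to logarithms.

Under these conditions singularity analysis \cite{FO} transfers the leading term, and the error bound, to the Taylor coefficients $V_{Lk}$. Passing from $h$ to $w$ in (\ref{def}) adds terms $V_{L-j,k}$ multiplied by polynomials in $k$ of degree at most $j$. The bound $V_{Lk}=O(3^kk^{3L/2-4})$ also holds for $L=1,2$, by (\ref{V1}) and (\ref{V2}), so these terms are smaller by $k^{-j/2}$. Dividing by $r_{1k}\simeq-(-3)^kk^{-5/2}/(4\sqrt\pi)$, we obtain
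\begin{equation}
\frac{r_{Lk}}{r_{1k}}=\frac{4\sqrt\pi\,K_L}{\Gamma(3L/2-3)}\bigl(-6k^{3/2}\bigr)^{L-1}\bigl[1+o(1)\bigr],
\qquad k\to\infty .
\label{largek}
\end{equation}
At any fixed $n$ the effective expansion parameter is thus $g_4k^{3/2}$, and the limiting coefficients do not depend on $n$.

The results above concern the RG series themselves, and we give no new resummed estimates for small $n$. The complete four-loop terms for $k\ge5$ and the complete five-loop terms remain to be found for general $n$. Equations (\ref{all}) and (\ref{largek}) fix their large-$n$ and large-$k$ behaviour.

\newpage
\renewcommand{\arraystretch}{1.4}

\begin{table}[h]
\caption{Coefficients of $\nu$ and $\nu^2$ in $f_j$, where $\nu=n-1$. The $\nu$-independent part of $f$ is $\frac{27}8ct+[\frac{27}8(\ell-\tau)-\frac{81}{32}c]\,t^2$.}
\centering
\begin{tabular}{c||c|c}
\hline
$j$ & $\nu$ & $\nu^2$\\
\hline
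1 & $\frac32c$ & $\frac18c$\\
2 & $\frac76\ell-\frac7{16}c-\frac58\tau$ & $\frac18\ell-\frac1{32}c$\\
3 & $-\frac{29}{288}+\frac{83}{144}\ell-\frac12\tau$ & $-\frac1{72}+\frac{13}{144}\ell$\\
4 & $-\frac{15}{128}+\frac{151}{216}\ell-\frac5{64}c-\frac{39}{64}\tau$ & $-\frac{35}{1728}+\frac{65}{648}\ell$\\
5 & $-\frac{35263}{248832}+\frac{5959}{6912}\ell-\frac{35}{256}c-\frac{215}{256}\tau$ & $-\frac{563}{20736}+\frac{2435}{20736}\ell$\\
6 & $-\frac{2729219}{14929920}+\frac{1361143}{1244160}\ell-\frac{189}{1024}c-\frac{5075}{4096}\tau$ & $-\frac{132217}{3732480}+\frac{44099}{311040}\ell$\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Exact three-loop coefficients $r_{3k}$. Each entry multiplies the power of $\nu=n-1$ in its row and the constant heading its column.}
\centering
\begin{tabular}{c|c||c|c|c|c}
\hline
$k$ & & $1$ & $\ell$ & $c$ & $\tau$\\
\hline
3 & $1$ & $-\frac{1065}{64}$ & $-\frac{3969}{64}$ & $\frac{2187}{32}$ & $\frac{243}4$\\
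 & $\nu$ & $-\frac{2501}{576}$ & $-\frac{4855}{288}$ & $18$ & $\frac{29}4$\\
 & $\nu^2$ & $-\frac{239}{864}$ & $-\frac{889}{576}$ & $\frac{45}{32}$ & $0$\\
\hline
4 & $1$ & $\frac{11151}{256}$ & $\frac{117855}{512}$ & $-\frac{3645}{16}$ & $-\frac{3645}{16}$\\
 & $\nu$ & $\frac{5243}{432}$ & $\frac{194131}{3456}$ & $-\frac{1795}{32}$ & $-\frac{351}{16}$\\
 & $\nu^2$ & $\frac{16957}{20736}$ & $\frac{192245}{41472}$ & $-\frac{135}{32}$ & $0$\\
\hline
5 & $1$ & $-\frac{2375973}{20480}$ & $-\frac{821583}{1024}$ & $\frac{382725}{512}$ & $\frac{25515}{32}$\\
 & $\nu$ & $-\frac{180551191}{4976640}$ & $-\frac{2565743}{13824}$ & $\frac{22855}{128}$ & $\frac{2101}{32}$\\
 & $\nu^2$ & $-\frac{4145747}{1658880}$ & $-\frac{1177367}{82944}$ & $\frac{6615}{512}$ & $0$\\
 & $\nu^3$ & $\frac1{4096}$ & $0$ & $0$ & $0$\\
\hline
6 & $1$ & $\frac{5194449}{16384}$ & $\frac{11068407}{4096}$ & $-\frac{1240029}{512}$ & $-\frac{688905}{256}$\\
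 & $\nu$ & $\frac{6658803379}{59719680}$ & $\frac{755561197}{1244160}$ & $-\frac{291627}{512}$ & $-\frac{50459}{256}$\\
 & $\nu^2$ & $\frac{462459251}{59719680}$ & $\frac{217972091}{4976640}$ & $-\frac{5103}{128}$ & $0$\\
 & $\nu^3$ & $-\frac7{16384}$ & $0$ & $0$ & $0$\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{The moments $\langle\omega^jQ\rangle$ that enter $I_0,\dots,I_4$.}
\centering
\begin{tabular}{c||c|c|c|c|c}
\hline
$Q$ & $j=0$ & $j=1$ & $j=2$ & $j=3$ & $j=4$\\
\hline
$X-Y$ & $1/2$ & $1/2-\ell$ & 0.129036636 & 0.091684385 & \\
$X^2$ & $1/4$ & $1/12$ & 0.046524477 & 0.031945153 & \\
$X^3$ & $1/16$ & $1/144$ & 0.001600485 & 0.000564060 & 0.000256367\\
$Y^2$ & $1/8$ & $1/16$ & 0.040308379 & 0.029398181 & \\
$Y^3$ & $1/128$ & $1/512$ & 0.000721884 & 0.000333137 & \\
\hline
\end{tabular}
\end{table}

\end{document}
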